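\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\OSigma}{{\overline{\Sigma}}}
\newcommand{\Ebar}{{\overline{E}}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The class of the critical set variety via Frobenius}
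\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denham, Garrousian and Schulze that expresses the class of the critical set variety of a hyperplane arrangement through its characteristic polynomial. Up to sign, the coefficients of this class are Chern numbers of a vector bundle. Over a finite field, the Frobenius map gives a section of a twist of this bundle, and its zeros count the rational points of the complement. The argument needs no induction and no description of the variety above the hyperplanes.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

One of the most elementary properties of the characteristic polynomial of a hyperplane arrangement is that its values count the points of the complement over finite fields: see \cite{CR70,At96}. A deeper one, due to Denham, Garrousian and Schulze~\cite{DGS12}, is that it records the bidegrees of the variety of critical points of master functions. This was the geometric input for Huh's work on the log-concavity of $h$-vectors~\cite{Hu15}. The purpose of this note is to deduce the second property directly from the first.

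Let $K$ be an algebraically closed field and $V$ a $K$-vector space of dimension $m$. Consider an arrangement $\A$ of $n\geq1$ hyperplanes $H_i=\ker f_i$, where the forms $f_1,\dots,f_n\in V^*$ span a space of dimension $\ell$. Put $f=f_1\cdots f_n$ and $M=\set{x\in V\mid f(x)\neq0}$. To $\lambda\in K^n$ one attaches the form
\[
\omega_\lambda=\sum_{i=1}^n\lambda_i\frac{df_i}{f_i},
\]
whose zeros, for $K=\C$, are the critical points of the master function $\prod_i f_i^{\lambda_i}$. As in \cite{OT95,CDFV11}, collect these zeros into
\[
\Sigma(\A)=\set{(x,\lambda)\in M\times K^n\mid\omega_\lambda(x)=0}.
\]
The closure $\OSigma(\A)\subseteq V\times K^n$ is bihomogeneous, so it defines a subvariety $\X(\A)$ of $\P V\times\P^{n-1}$, the \emph{critical set variety}. Its class lies in
\[
A^\bullet(\P V\times\P^{n-1})=\Z[h,k]/(h^m,k^n),
\]
where $h$ and $k$ are the hyperplane classes of the two factors. Write $\chi(\A,t)$ for the characteristic polynomial, normalized to have degree $\ell$, and $\chi^+(\A,s,t)=s^\ell\chi(\A,t/s)$. For $K=\C$, the following is \cite[Thm.~1.1]{DGS12}.

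\begin{thm}\label{thm:main}
Every central arrangement $\A$, essential or not, satisfies
\[
[\X(\A)]=\chi^+(\A,-h,k-h)\in A^\bullet(\P V\times\P^{n-1}).
\]
\end{thm}

The difficulty is that $\X(\A)$ is defined as a closure. The proof in \cite{DGS12} is an induction by deletion and restriction. It uses the equations for the closure found in \cite{CDFV11}, a local analysis along each flat, and a transversality statement. Huh's proof~\cite[\S3]{Hu13} (see also \cite[\S4]{HS14}) passes to a normal crossings compactification and uses the theory of Chern--Schwartz--MacPherson classes. There are also versions for arbitrary matroids, obtained from the conormal fan in \cite{ADH23a,ADH23b} and by equivariant localization in \cite{BEST23}.

The proof given here never examines what is added in the closure. The idea is easiest to see for an essential free arrangement, with exponents $1,d_2,\dots,d_\ell$, defined over $\F_q$. The derivation $\theta=\sum_j x_j^q\partial_j$ is logarithmic, because
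\[
\theta(f_i)/f_i=f_i^{q-1}.
\]
Taken modulo the Euler derivation, it is a section of $\bigoplus_{i\geq2}\O_{\P V}(q-d_i)$. This section vanishes where $f_1^{q-1}=\dots=f_n^{q-1}$, that is, at the $\F_q$-points of $\P M$. Counting its zeros gives $\chi(\A,q)=(q-1)\prod_{i\geq2}(q-d_i)$, in agreement with Terao's factorization theorem~\cite{Te81}. For a general arrangement, a suitable bundle exists on the closure of the graph of the Gauss map, and the same count applies (\S\ref{sec:count}). In \S\ref{sec:class} we read off $[\X(\A)]$ from this bundle and reduce modulo $p$.

The ingredients have earlier sources. The Gauss map, and the computation of $[\X(\A)]$ from a projective bundle, appear in \cite[\S2.1, Thm.~3.8]{Hu13}, which is the closest earlier argument. Our bundle is a version of the tautological subbundle of \cite{BEST23}. The derivation $\theta$ is well known in the study of free arrangements over finite fields: see \cite[Ex.~3]{Yo06}. What appears to be new is the use of its zero scheme to evaluate the Chern numbers.

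%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

After renumbering the hyperplanes, choose coordinates $x_1,\dots,x_m$ on $V$ with $x_j=f_j$ for $j\leq\ell$. Then
\[
f_i=\sum_{j=1}^\ell c_{ij}x_j\qquad(1\leq i\leq n)
\]
for some $c_{ij}\in K$, and $W=\bigcap_i H_i$ has codimension $\ell$.

\subsection{Combinatorics}

Let $L(\A)$ be the lattice of intersections of the hyperplanes, with least element $V$ and M\"obius function $\mu$. Then
\[
\chi(\A,t)=\sum_{X\in L(\A)}\mu(V,X)\,t^{\ell-\codim X}.
\]
If all $c_{ij}$ lie in a finite subfield $\F_q\subset K$, one has the formula of Crapo and Rota~\cite{CR70}:
\begin{equation}\label{eq:count}
\chi(\A,q)=\#\set{u\in\F_q^\ell\mid f(u)\neq0}.
\end{equation}
Indeed, $X$ contains $q^{\ell-\codim X}$ points $u$ of $\F_q^\ell\times\set{0}$, and $\sum_{X\ni u}\mu(V,X)$ equals $1$ if $u\in M$ and $0$ otherwise.

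\subsection{Critical sets}\label{ss:critical}

Let $a_1,\dots,a_n$ be the coordinates on $K^n$. The coefficients of the $dx_j$ in $\omega_a$ give the equations of $\Sigma(\A)$:
\begin{equation}\label{eq:g}
g_j=\frac{a_j}{x_j}+\sum_{i>\ell}c_{ij}\frac{a_i}{f_i}=0\qquad(1\leq j\leq\ell).
\end{equation}
These can be solved for $a_1,\dots,a_\ell$, so $K[x,a,1/f]/(g_1,\dots,g_\ell)$ is a domain. Hence $\OSigma(\A)$ is irreducible, and its bigraded coordinate ring is the image of $K[x,a]$ in this domain. The variety $\X(\A)$ is empty if $n=\ell$, and otherwise it is irreducible of codimension~$\ell$.

\subsection{Standard facts}

Besides the formal properties of Chow groups and Chern classes \cite[Chs.~1, 3]{Fu98}, we use four general facts.

\begin{enumerate}
\item[(F1)] Let $F$ be a vector bundle of rank $r$ on a variety $Y$, and $Z$ the zero scheme of a section. If the section is \emph{regular}, meaning that its local components form a regular sequence at each point of $Z$, then $c_r(F)\cap[Y]=[Z]$ \cite[Ex.~3.2.16, Prop.~14.1]{Fu98}. Regularity holds if $Z$ has codimension $r$ and $Y$ is smooth along $Z$.
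\item[(F2)] For a line bundle $L$, one has $c_r(F\otimes L)=\sum_{j=0}^r c_j(F)c_1(L)^{r-j}$ \cite[Rem.~3.2.3]{Fu98}.
\item[(F3)] The bigraded Hilbert polynomial $P(s,t)$ of a $d$-dimensional subvariety $Z$ of $\P^{m-1}\times\P^{n-1}$ has leading form $\frac1{d!}\int(sh+tk)^d\cap[Z]$ \cite{vdW28}. In particular, the Hilbert function determines $[Z]$.
\item[(F4)] (Generic freeness.) If $C$ is a finitely generated algebra over a Noetherian domain $B$, then $C[1/b]$ is a free $B[1/b]$-module for some nonzero $b\in B$ \cite[Thm.~14.4]{Ei95}.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A point-counting formula}\label{sec:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x\in M$, the subspace
\begin{equation}\label{eq:E}
E_x=\set{\Bigl(\frac{f_1(v)}{f_1(x)},\dots,\frac{f_n(v)}{f_n(x)}\Bigr)\Bigm| v\in V}\subseteq K^n
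\end{equation}
has dimension $\ell$ and is unchanged when $x$ is scaled. This defines the \emph{Gauss map} $\P M\to\Gr(\ell,K^n)$. Let $Y\subseteq\P V\times\Gr(\ell,K^n)$ be the closure of its graph, a possibly singular projective variety. The projection $\pi\colon Y\to\P V$ is an isomorphism over $\P M$, and we identify $\P M$ with the dense open set $\pi^{-1}(\P M)$. Let $E\subseteq\O_Y^n$ be the pullback of the tautological subbundle. Twists on $Y$ refer to $\pi^*\O_{\P V}(1)$.

A section of $\O_Y(d)^n$ that lies in $E(d)$ over $\P M$ does so on all of $Y$, because its image in the vector bundle $(\O_Y^n/E)(d)$ vanishes on a dense open set. Taking $v=x$ in \eqref{eq:E}, we see that $\one=(1,\dots,1)$ is a nowhere vanishing section of $E$. Thus
\[
\Ebar=E/\O_Y\one\subseteq\O_Y^n/\O_Y\one
\]
is a subbundle of rank $\ell-1$ with the same Chern classes as $E$. In particular, $c_\ell(E)=0$. Define integers $e_0,\dots,e_{\ell-1}$ by
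\begin{equation}\label{eq:e}
\pi_*\bigl(c_j(E)\cap[Y]\bigr)=e_jh^j\in A^j(\P V).
\end{equation}

\begin{thm}\label{thm:frob}
If $K=\overline{\F}_p$, then
\[
\chi(\A,t)=\sum_{j=0}^{\ell-1}e_j(t-1)^{\ell-j}.
\]
\end{thm}

\begin{proof}
Infinitely many finite fields $\F_q\subset K$ contain all the $c_{ij}$, so it is enough to prove the identity at $t=q$ for each of them. Since $f_i(x_1^q,\dots,x_m^q)=f_i(x)^q$, taking $v=(x_1^q,\dots,x_m^q)$ in \eqref{eq:E} shows that
\[
(f_1^{q-1},\dots,f_n^{q-1})
\]
is a section of $E(q-1)$. Let $\sigma$ be its image in $\Ebar(q-1)$. As $\Ebar$ is a subbundle of $\O_Y^n/\O_Y\one$, the zero scheme of $\sigma$ is defined by
\begin{equation}\label{eq:zeros}
f_1^{q-1}=f_2^{q-1}=\dots=f_n^{q-1}.
\end{equation}

Let $Z$ be the part of this scheme over $U=\P V\setminus\P W$. (If $\A$ is essential, then $U=\P V$.) At a point of $Z$ some $f_i$ is nonzero, so by \eqref{eq:zeros} all of them are. Hence $Z\subseteq\P M$, and we may work in the chart $x_1=1$. There the equations $x_j^{q-1}=1$ for $2\leq j\leq\ell$ define the reduced disjoint union of the affine spaces $\set{u}\times K^{m-\ell}$, where $u\in(\F_q^*)^\ell$ and $u_1=1$. On such a space $f_i$ is the constant $f_i(u)\in\F_q$. So the remaining equations hold identically if $f(u)\neq0$, and have no solution otherwise. By \eqref{eq:count}, $Z$ is a reduced disjoint union of $\chi(\A,q)/(q-1)$ affine linear spaces of codimension $\ell-1$.

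In particular, $\sigma$ is regular over $U$, and (F1) shows that
\[
\pi_*\bigl(c_{\ell-1}(\Ebar(q-1))\cap[Y]\bigr)=\frac{\chi(\A,q)}{q-1}\,h^{\ell-1}
\]
after restriction to $U$. Since $W$ has codimension $\ell$, the restriction $A^{\ell-1}(\P V)\to A^{\ell-1}(U)$ is injective \cite[Prop.~1.8]{Fu98}, so the equality holds on $\P V$. By (F2) and the projection formula, its left side is $\sum_{j=0}^{\ell-1}e_j(q-1)^{\ell-1-j}h^{\ell-1}$. Comparing the coefficients of $h^{\ell-1}$ gives the identity at $t=q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The class in the intersection ring}\label{sec:class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two routine steps lead from Theorem~\ref{thm:frob} to Theorem~\ref{thm:main}. Both are valid over any algebraically closed field $K$.

\begin{prp}\label{prp:class}
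With the integers $e_j$ of \eqref{eq:e},
\[
[\X(\A)]=\sum_{j=0}^{\ell-1}e_j(-h)^jk^{\ell-j}.
\]
\end{prp}

\begin{proof}
The linear form $z\mapsto\sum_i a_iz_i$, restricted to $E$, is a section of $E^\vee\boxtimes\O(1)$ on $Y\times\P^{n-1}$. Locally on $Y$, its components are $\ell$ linear forms in $a$ that are independent at every point. So the section is regular, and its zero scheme is the bundle $\P(E^\perp)$ of lines in the annihilator of $E$.

For $x\in M$ and $v\in V$ we have $\omega_\lambda(x)(v)=\sum_i\lambda_if_i(v)/f_i(x)$. Thus $(x,\lambda)\in\Sigma(\A)$ exactly when $\lambda\in E_x^\perp$, and $\P(E^\perp)$ coincides with $\X(\A)$ over $\P M$. If $n=\ell$, both are empty. Otherwise both are irreducible projective varieties, so $\pi\times\id$ maps the first birationally onto the second. In either case, (F1) and (F2) give
\[
[\X(\A)]=(\pi\times\id)_*[\P(E^\perp)]=\sum_{j=0}^{\ell}(-1)^j\pi_*\bigl(c_j(E)\cap[Y]\bigr)\,k^{\ell-j}.
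\]
Now use \eqref{eq:e} and $c_\ell(E)=0$.
\end{proof}

\begin{lem}\label{lem:modp}
For some prime $p$, there is an arrangement $\A_0$ of $n$ hyperplanes in $\overline{\F}_p^{\,m}$ such that $\chi(\A_0,t)=\chi(\A,t)$ and $[\X(\A_0)]=[\X(\A)]$ in $\Z[h,k]/(h^m,k^n)$.
\end{lem}

\begin{proof}
Let $B\subseteq K$ be the subring generated by the entries of the matrix $(c_{ij})$ and the inverses of its nonzero minors. With $g_j$ as in \eqref{eq:g}, let $C$ be the image of $B[x,a]$ in
\[
N=B[x,a,1/f]/(g_1,\dots,g_\ell).
\]
Then $C$ is bigraded, $f$ is a nonzerodivisor on $C$, and $C[1/f]=N$. By (F4), after inverting one more element of $B$ we may assume that $C$ and $C/fC$ are free $B$-modules.

Let $\varphi\colon B\to K'$ be any homomorphism to an algebraically closed field. The matrix $(\varphi(c_{ij}))$ has the same vanishing minors as $(c_{ij})$, so it defines an arrangement $\A_\varphi$ in $(K')^m$ with the same lattice as $\A$. As $C/fC$ is free, the sequence
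\[
0\longrightarrow C\xrightarrow{\ f\ }C\longrightarrow C/fC\longrightarrow0
\]
remains exact after tensoring with $K'$. So the quotient $C\otimes_BK'$ of $K'[x,a]$ embeds in its localization $N\otimes_BK'$. By \S\ref{ss:critical}, it is therefore the coordinate ring of $\OSigma(\A_\varphi)$. Its Hilbert function does not depend on $\varphi$, because each bigraded piece of $C$ is a finitely generated projective module over the domain $B$. By (F3), neither does $[\X(\A_\varphi)]$.

The inclusion $B\subseteq K$ gives $\A$ itself. Since $B$ is a finitely generated $\Z$-algebra, its quotient by a maximal ideal is a finite field \cite[Thm.~4.19]{Ei95}. This provides a homomorphism $\varphi\colon B\to\overline{\F}_p$, and we take $\A_0=\A_\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:modp}, we may assume that $K=\overline{\F}_p$. Homogenizing Theorem~\ref{thm:frob} gives
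\[
\chi^+(\A,s,t)=\sum_{j=0}^{\ell-1}e_js^j(t-s)^{\ell-j}.
\]
At $s=-h$ and $t=k-h$, the right side is $[\X(\A)]$ by Proposition~\ref{prp:class}.
\end{proof}

\begin{rmk}
It follows, as stated in \cite{DGS12}, that $\chi(\A,t)$ can be recovered from $[\X(\A)]$. If the class is nonzero, then $n>\ell$, and the monomials $h^jk^{\ell-j}$ with $0\leq j<\ell$ are linearly independent. If it is zero, then $n=\ell$ and $\chi(\A,t)=(t-1)^n$.
\end{rmk}

\begin{exa}
Take $m=2$ and $f=x_1x_2(x_1-x_2)$. Up to sign and a common factor, the Pl\"ucker coordinates of $E_x$ are $f_1,f_2,f_3$. Hence $Y=\P^1$ and $\Ebar\cong\O(-1)$, so $(e_0,e_1)=(1,-1)$. In characteristic $p$, the section $\sigma$ of $\O(q-2)$ vanishes at the $q-2$ points of $\P^1(\F_q)\setminus\set{0,1,\infty}$. We obtain $\chi(\A,t)=(t-1)(t-2)$ and $[\X(\A)]=k^2+hk$.
\end{exa}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

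\begin{thebibliography}{CDFV11}

\bibitem[ADH23a]{ADH23a}
F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023), 727--794.

\bibitem[ADH23b]{ADH23b}
F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian combinatorics of matroids}, Algebr. Comb. \textbf{6} (2023), 387--411.

\bibitem[Ath96]{At96}
C.~A. Athanasiadis, \emph{Characteristic polynomials of subspace arrangements and finite fields}, Adv. Math. \textbf{122} (1996), 193--233.

\bibitem[BEST23]{BEST23}
A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023), 951--1039.

\bibitem[CDFV11]{CDFV11}
D.~Cohen, G.~Denham, M.~Falk, and A.~Varchenko, \emph{Critical points and resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011), 1038--1057.

\bibitem[CR70]{CR70}
H.~Crapo and G.-C. Rota, \emph{On the foundations of combinatorial theory: Combinatorial geometries}, MIT Press, Cambridge, MA, 1970.

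\bibitem[DGS12]{DGS12}
G.~Denham, M.~Garrousian, and M.~Schulze, \emph{A geometric deletion-restriction formula}, Adv. Math. \textbf{230} (2012), 1979--1994; arXiv:1110.2799.

\bibitem[Eis95]{Ei95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem[Ful98]{Fu98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Huh13]{Hu13}
J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem[Huh15]{Hu15}
J.~Huh, \emph{$h$-vectors of matroids and logarithmic concavity}, Adv. Math. \textbf{270} (2015), 49--59.

\bibitem[HS14]{HS14}
J.~Huh and B.~Sturmfels, \emph{Likelihood geometry}, Combinatorial algebraic geometry, Lecture Notes in Math., vol.~2108, Springer, 2014, pp.~63--117.

\bibitem[OT95]{OT95}
P.~Orlik and H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

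\bibitem[Ter81]{Te81}
H.~Terao, \emph{Generalized exponents of a free arrangement of hyperplanes and Shepherd--Todd--Brieskorn formula}, Invent. Math. \textbf{63} (1981), 159--179.

\bibitem[vdW28]{vdW28}
B.~L. van der Waerden, \emph{On Hilbert's function, series of composition of ideals and a generalization of the theorem of Bezout}, Proc. Roy. Acad. Amsterdam \textbf{31} (1928), 749--770.

\bibitem[Yos06]{Yo06}
M.~Yoshinaga, \emph{Free arrangements over finite field}, 2006, arXiv:math/0606005.

\end{thebibliography}

\end{document}
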